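\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Reflections on cubic fourfolds and their poles]{Dynamical degrees of reflections on cubic fourfolds by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"ohning, Graf von Bothmer and Sosna on the dynamical degrees of compositions of point reflections on a cubic fourfold. We lift the reflections to the affine cone and read off the degrees of the iterates from the poles of the lifts. The argument needs no resolution of a reflection and no computer calculation.
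\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^5$ be a smooth complex cubic fourfold. A general line through a point $s\in X$ meets $X$ in two further points, and exchanging them defines a birational involution $\sigma_s$, the \emph{reflection} in $s$. For a composition $g$ of reflections, the \emph{dynamical degrees} $\lambda_0(g),\dots,\lambda_4(g)$ record how fast the degrees of subvarieties grow under iteration. With the irrationality problem for $X$ in mind, B\"ohning, Graf von Bothmer and Sosna studied these numbers for three configurations of points. The purpose of this article is to give an elementary proof of their result \cite[Thm.\ 1.1]{BBS15a}, in the following form.

\begin{theorem}\label{tMain}
Let $X$ be any smooth cubic fourfold.
\begin{itemize}
\item[(1)] {[See Theorem \ref{tGeneral}]}
The composition of the reflections in $N\ge3$ very general points of $X$ has dynamical degrees $(1,2^N,2^N,2^N,1)$.
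\item[(2)] {[See Theorem \ref{tConic}]}
Let $L\subset X$ be a line, and $C$ the residual conic in a general plane through $L$. For $r\in C\setminus L$ and very general $p,q\in L$, the map $g=\sigma_r\sigma_q\sigma_p$ has $\lambda_1(g)=\lambda_3(g)=\frac{5+\sqrt{33}}{2}$.
\item[(3)] {[See Theorem \ref{tTriangle}]}
Suppose that three lines on $X$ form a triangle with vertices $p,q,r$, whose plane does not lie on $X$. Then $g=\sigma_r\sigma_q\sigma_p$ has $\lambda_1(g)=\lambda_3(g)=\bigl(\frac{1+\sqrt5}{2}\bigr)^3$.
\end{itemize}
\end{theorem}

In \cite{BBS15a} the cubic is very general. It then contains no plane, since planes depend on $9$ parameters and each imposes $10$ conditions, so (3) covers all its triangles. The word ``general'' in \cite[Thm.\ 1.1]{BBS15a} stands for ``very general'', as the detailed statements \cite[Thm.\ 4.1, Prop.\ 5.2, Thm.\ 5.7]{BBS15a} show. In (2) we make this hypothesis explicit. The second dynamical degree in (2) and (3), which is not part of the theorem, is determined in Remark \ref{rSecond}.

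Let us compare the two proofs. The original one uses Hilbert schemes to spread out algebraic stability in (1). For (2) it resolves a reflection by two blow-ups, follows curve germs by means of the normal bundle of $L$, and verifies the required genericity through an attracting fixed point and a computer calculation. For (3) it studies curve germs with the help of three $6\times6$ matrices. Here we start from one formula for a reflection on the affine cone. Then (1) is the nonvanishing of countably many polynomials; in (2) all poles are simple and run through an explicit pattern of length six; and in (3) the pole orders grow like the Fibonacci numbers. The upper bound for $\lambda_2$ in (1) comes from B\'ezout's theorem, in place of the submultiplicativity used in \cite{BBS15a} and examined in \cite[Sect.\ 4]{BBS15b}.

We keep from \cite{BBS15a} the specialization to a plane cubic and the use of log-concavity in (1), the passage between $\lambda_1$ and $\lambda_3$ by symmetry, and the idea of counting contributions from $L$ and $C$ separately; our recursion in (2) is equivalent to theirs. Finding degrees by counting zeros and poles along singularity patterns is Halburd's method \cite{Hal17}; see \cite{BV99} for a precursor and \cite{Tak26} for a formulation with divisors in any dimension. The test for common factors in Section \ref{sGeneral} is that of Forn\ae ss and Sibony \cite[Prop.\ 1.4.3]{Sib99}. In (3) the reflections are the Vieta involutions of a family of affine cubic surfaces, and on such a surface the value $2+\sqrt5$ is known from \cite{IU05}; see also \cite{CL09}. No result of these papers is used below.

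\smallskip
\noindent\textbf{Conventions.} The ground field is $\CC$. ``Very general'' means outside countably many proper closed subsets. We use the same letter for a point of $\PP^5$ and a vector representing it. The image of a subvariety under a rational map is the closure of the image of its generic point.

\section{Preliminaries}

Let $H$ be the hyperplane class of $X$. For a birational self-map $f$ of $X$, the number $H^{4-k}\cdot f^*H^k$ is the degree of the image of a general $k$-dimensional linear section of $X$, and
\[
\lambda_k(f)=\lim_{m\to\infty}\bigl(H^{4-k}\cdot(f^m)^*H^k\bigr)^{1/m}.
\]
The limit exists and is invariant under birational conjugation \cite{DS05}. We have $\lambda_0(f)=\lambda_4(f)=1$ and
\begin{equation}\label{eStandard}
\lambda_3(f)=\lambda_1(f^{-1}),\qquad \lambda_2(f)^2\ge\lambda_1(f)\lambda_3(f).
\end{equation}
The equality follows by transposing the graph of $f^m$. The inequality is the log-concavity due to Khovanskii, Teissier and Gromov, see \cite[Sect.\ 1]{DN11}.

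By the Lefschetz theorem, $\mathrm{Pic}(X)=\ZZ H$ \cite[Ch.\ IV, Cor.\ 3.2]{Har70}. In particular, every hyperplane section of $X$ is a prime divisor. Define integers $\delta(D)$ and $\delta(f)$ by $D\sim\delta(D)H$ for a divisor $D$, and $f^*H=\delta(f)H$. Thus $f$ is given by six forms of degree $\delta(f)$ which do not all vanish on any prime divisor, and $\lambda_1(f)=\lim\delta(f^m)^{1/m}$.

Suppose that $f$ is instead given by a vector $v$ of six rational sections of $\OO_X(1)$. For a prime divisor $D$, let $\ord_Dv$ be the least order along $D$ of an entry of $v$. Since $v$ is the above vector of forms times a rational section of $\OO_X(1-\delta(f))$, we get
\begin{equation}\label{ePoles}
\delta(f)=1-\sum_D\ord_D(v)\,\delta(D).
\end{equation}
Rescaling $v$ to have order $0$ and restricting it to $D$ gives a point of $X$ over the field $\CC(D)$, which we call the \emph{leading point} of $v$ along $D$. It is just the rational map $f|_D$. Equations and inequations involving leading points are always meant over $\CC(D)$.

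\section{The effect of a single reflection}\label{sSingle}

Let $F$ be an equation of $X$. For $s\in X$ write
\[
F(v+ts)=F(v)+t\,Q_s(v)+t^2\ell_s(v).
\]
Here $Q_s$ is quadratic, and the nonzero linear form $\ell_s$ cuts out the tangent hyperplane section $\TT_s\subset X$ at $s$. As in \cite{Man74}, solving for $t$ gives a formula for $\sigma_s$:
\begin{equation}\label{eLift}
\hat\sigma_s(v)=v-\frac{Q_s(v)}{\ell_s(v)}\,s .
\end{equation}
This lift to the cone is homogeneous of degree one, and it preserves $\ell_s$ because $\ell_s(s)=0$. Hence the involution $\sigma_s$ is an automorphism of $X\setminus\TT_s$. One calls $s$ an \emph{Eckardt point} if $\ell_s$ divides $Q_s$. For any other $s$, the quadric $Q_s$ does not vanish identically on the irreducible cubic threefold $\TT_s$.

\begin{definition}\label{dOrbit}
Given points $s_1,s_2,\dots$ of $X$, put $\ell_j=\ell_{s_j}$ and $f_j=\sigma_{s_j}\cdots\sigma_{s_1}$. Let $v_0$ be the vector of homogeneous coordinates and $v_j=\hat\sigma_{s_j}(v_{j-1})$, a vector of rational sections of $\OO_X(1)$ giving $f_j$. For a prime divisor $D$, let $\xi_j$ be the leading point of $v_j$ along $D$. We say that $D$ is \emph{caught at time $i$} if $i$ is the least index with $\xi_{i-1}\in\TT_{s_i}$.
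\end{definition}

\begin{lemma}\label{lPole}
Let $D$ be a prime divisor.
\begin{itemize}
\item[(a)] If $\xi_{j-1}\notin\TT_{s_j}$, then $\xi_j=\sigma_{s_j}(\xi_{j-1})$, and $v_{j-1}$, $\ell_j(v_{j-1})$, $v_j$ have the same order along $D$. In particular, these orders are $0$ as long as $D$ has not been caught.
\item[(b)] If $D$ is caught at time $i$ and $s_i$ is not an Eckardt point, then $f_{i-1}(D)=\TT_{s_i}$ and
\[
\ord_D\ell_i(v_{i-1})=1,\qquad \ord_Dv_i=-1,\qquad \xi_i=s_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), rescale $v_{j-1}$ to have order $0$. Then $\ell_j(v_{j-1})$ is a unit along $D$, so $v_j$ is regular by \eqref{eLift}. It has order $0$ because $\ell_j(v_j)=\ell_j(v_{j-1})$.

In (b), the vector $v_{i-1}$ has order $0$ by (a). Moreover, $f_{i-1}$ is an open immersion near the generic point of $D$, since each $\sigma_s$ is an automorphism off $\TT_s$. It therefore maps $D$ onto the prime divisor $\TT_{s_i}$, and $\ell_i(v_{i-1})$ and $Q_{s_i}(v_{i-1})$ have orders $1$ and $0$. Now apply \eqref{eLift}.
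\end{proof}

\begin{lemma}\label{lBezout}
If $Z\subset X$ is an irreducible subvariety not contained in $\TT_s$, then $\deg\sigma_s(Z)\le2\deg Z$.
\end{lemma}

\begin{proof}
We may assume $\sigma_s(Z)\neq Z$. Let $J$ be the cone over $Z$ with vertex $s$. Lines on $X$ through $s$ lie in $\TT_s$, so $J\not\subset X$. Hence $\dim J=\dim Z+1$, and both $Z$ and $\sigma_s(Z)$ are components of $J\cap X$. B\'ezout's theorem gives $\deg Z+\deg\sigma_s(Z)\le3\deg J\le3\deg Z$.
\end{proof}

\section{Reflections in very general points}\label{sGeneral}

\begin{theorem}\label{tGeneral}
Let $N\ge3$, let $(s_1,\dots,s_N)\in X^N$ be very general, and put $g=\sigma_{s_N}\cdots\sigma_{s_1}$. Then $\lambda_1(g)=\lambda_2(g)=\lambda_3(g)=2^N$.
\end{theorem}

\begin{proof}
Extend the sequence $s_j$ with period $N$, so that $g^m=f_{mN}$. Clearing the denominator in \eqref{eLift}, we represent $\sigma_{s_j}$ by the quadrics $R_j(v)=\ell_j(v)v-Q_{s_j}(v)s_j$. Consider the following countably many Zariski open conditions on $X^N$:
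\begin{itemize}
\item[(i)] no $s_i$ is an Eckardt point;
\item[(ii)] $(R_j\circ\dots\circ R_{i+1})(s_i)\ne0$ for all $i<j$.
\end{itemize}
They hold for a very general tuple as soon as they hold for one tuple.

\textbf{Step 1.} To find one, take a smooth plane section $E$ of $X$ with a flex as origin, and points $s_1,\dots,s_N\in E$ which are linearly independent over $\ZZ$. For $x\in E\setminus\{s_j\}$ the line through $x$ and $s_j$ is not on $X$, so $R_j(x)$ is nonzero and represents $-s_j-x$. At $x=-2s_j$ the form $\ell_j$ vanishes, hence $Q_{s_j}$ does not. This proves (i).

If (ii) fails, with $j$ minimal for the given $i$, then the sequence in $E$ defined by $x_i=s_i$ and $x_k=-s_k-x_{k-1}$ reaches $x_{j-1}=s_j$. This equation can be written as
\[
\sum_{k=i}^j(-1)^ks_k=2(-1)^is_i+2(-1)^js_j .
\]
Comparing coefficients modulo $2$, we see that each of the $N$ points occurs an even number of times among $s_i,\dots,s_j$. Thus $2N$ divides $j-i+1$. But then exactly two of the points have a nonzero coefficient on the right, whereas on the left none of them does if $N$ is odd, and all of them do if $N$ is even. This contradicts $N\ge3$.

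\textbf{Step 2.} Assume (i) and (ii), and apply $R_1,\dots,R_j$ successively to a general point of a prime divisor $D$. The resulting vectors are nonzero as long as $D$ has not been caught. If $D$ is caught at time $i$, then the $i$-th vector is a nonzero multiple of $s_i$, by Lemma \ref{lPole}(b) and (i), and the later ones are nonzero by (ii). So $R_j\circ\dots\circ R_1$ vanishes on no divisor. Hence $\delta(f_j)=2^j$ and $\lambda_1(g)=2^N$.

\textbf{Step 3.} The reversed tuple is very general too, so \eqref{eStandard} gives $\lambda_3(g)=2^N$ and then $\lambda_2(g)\ge2^N$. For a general two-dimensional linear section $Z$, repeated use of Lemma \ref{lBezout} yields $\deg f_j(Z)\le3\cdot2^j$. Therefore $\lambda_2(g)\le2^N$.
\end{proof}

\section{A line and a conic}

\subsection{The configuration}

Let $\Pi$ be a plane which meets $X$ in a line $L$ and a smooth conic $C$ transverse to $L$. For any $L\subset X$, a general plane through $L$ has this property by Bertini's theorem: the residual conics are the fibres of $\mathrm{Bl}_LX\to\PP^3$, and the linear system they cut on $L$ has no base points because $X$ is smooth. Let $p,q\in L\setminus C$ and $r\in C\setminus L$.

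Choose coordinates $(x,y,z,w)$, where $w=(w_1,w_2,w_3)$, such that $\Pi=\{w=0\}$, $F|_\Pi=z(xy-z^2)$ and $r=(1,1,1,0)$. Then
\begin{equation}\label{eF}
F=\alpha x^2+(z+\beta)xy+\gamma y^2+(\text{terms of degree}\le1\text{ in }x,y),
\end{equation}
where $\alpha,\beta,\gamma$ are linear forms in $w$. Smoothness of $X$ at the two points of $L\cap C$ means that $\alpha,\gamma\ne0$; put $\kappa=\gamma/\alpha\in\CC(w)^*$. Away from these two points, $L$ and $C$ are parametrized by
\[
l(t)=(t,-1,0,0),\qquad c(t)=(t,t^{-1},1,0),\qquad t\ne0 .
\]
We have $r=c(1)$, and we write $p=l(\rho)$, $q=l(\mu\rho)$. Our genericity assumption is:
\begin{itemize}
\item[(G)] $\mu$ is not a root of unity, and $1$, $\rho$, $\kappa/\rho$ lie in three different cosets of $\mu^{\ZZ}$ in $\CC(w)^*$.
\end{itemize}
This excludes countably many algebraic relations, none of which holds identically in $(\rho,\mu)$. So (G) is true for very general $p,q$, whatever $X,L,C,r$ are. It is also symmetric in $p$ and $q$. We assume it for the rest of the section.

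The line through $c(t)$ and $c(t')$ meets $L$ in $l(tt')$. Moreover, $\ell_{l(\tau)}|_\Pi=-\tau z$ and $\ell_r|_\Pi=x+y-2z$. Hence
\begin{equation}\label{ePlane}
\sigma_{l(\tau)}\colon c(t)\longmapsto c(\tau/t),\qquad\quad
\sigma_r\colon c(t)\longleftrightarrow l(t)\quad\text{if } t\ne1,
\end{equation}
and in both formulas the points lie off the tangent section at the centre of reflection.

None of $p,q,r$ is an Eckardt point. Indeed, $\ell_r(l(1))=0$, while $Q_r(l(1))=-1$. For $s=l(\tau)$ we have $\ell_s=\tau^2\alpha-\tau(z+\beta)+\gamma$, and the coefficient of $x$ in $Q_s$ is $2\tau\alpha-(z+\beta)$. These two forms are proportional only if $\kappa=\tau^2$, which (G) forbids for $\tau=\rho,\mu\rho$.

\subsection{Dynamics of the poles}

We apply Definition \ref{dOrbit} to the sequence $p,q,r,p,q,r,\dots$. By \eqref{eLift}, all $v_j$ have the same $w$-coordinates. Lemma \ref{lPole}(a) and \eqref{ePlane} do not tell us what $\sigma_p$ and $\sigma_q$ do to a leading point on $L$. This is settled by the next computation, in which $\kappa$ stands for $\kappa|_D$.

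\begin{lemma}\label{lLine}
Let $D$ be a prime divisor on which neither $\alpha$ nor $\gamma$ vanishes identically. Suppose that $v=v_j$ has order $-1$ along $D$ and leading point $l(t)$, $t\in\CC(D)^*$. Let $s=l(\tau)$ with $\tau\in\CC^*$ and $\tau\ne t,\kappa/t$. Then $\ell_s(v)$ has order $0$, and $\hat\sigma_s(v)$ has order $-1$ and leading point $l(\kappa/t)$.
\end{lemma}

\begin{proof}
Trivialize $\OO_X(1)$ at the generic point of $D$, and choose a local equation $\varepsilon$ of $D$ with $(\varepsilon v)|_D=l(t)$. The $z$- and $w$-coordinates of $v$ are regular along $D$. Inserting their restrictions into $\alpha x^2+(z+\beta)xy+\gamma y^2$ gives a binary form $G(x,y)$ over $\CC(D)$. By \eqref{eF}, the equation $\varepsilon^2F(v)=0$ restricts to $G(t,-1)=0$. Thus $G=\alpha(x+ty)(x+t'y)$ with $t'=\kappa/t$. Again by \eqref{eF},
\begin{align*}
\ell_s(v)|_D&=G(\tau,-1)=\alpha(\tau-t)(\tau-t')\neq0,\\
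(\varepsilon Q_s(v))|_D&=(\tau G_x-G_y)(t,-1)=\alpha(\tau-t)(t-t').
\end{align*}
Therefore
\[
(\varepsilon\hat\sigma_s(v))|_D=l(t)-\frac{t-t'}{\tau-t'}\,l(\tau)=\frac{\tau-t}{\tau-t'}\,l(t')\ne0.\qedhere
\]
\end{proof}

\begin{proposition}\label{pPattern}
Let $D$ be caught at time $i$, and let $j\ge i$. Then $\ord_Dv_j=-1$, and $\xi_j$ lies on exactly one of $L$ and $C$. The point $\xi_{j+1}$ lies on the other one if and only if $s_{j+1}=r$. The order of $\ell_{j+1}(v_j)$ along $D$ is $0$ if $\xi_j$ and $s_{j+1}$ both lie on $L$, and $-1$ otherwise.
\end{proposition}

\begin{proof}
A linear form in $w$ which vanishes on $D$ also vanishes on $f_{i-1}(D)=\TT_{s_i}$, because $v_{i-1}$ has order $0$ and the same $w$-coordinates as $v_0$. It is then a multiple of $\ell_i$, hence zero, as $\ell_i|_\Pi\ne0$. Applying this to $\alpha$, $\gamma$ and their linear combinations, we see that $\alpha,\gamma$ are nonzero on $D$ and that (G) remains true for $\kappa|_D$ in $\CC(D)^*$.

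By Lemma \ref{lPole}(a) together with \eqref{ePlane}, and by Lemma \ref{lLine}, a simple pole along $D$ stays simple and its leading point follows the pattern
\begin{multline*}
c(t)\xrightarrow[t\ne1]{\sigma_r}l(t)
\xrightarrow[t\ne\rho,\ \kappa/\rho]{\sigma_p}l(\kappa/t)
\xrightarrow[t\ne\mu\rho,\ \kappa/(\mu\rho)]{\sigma_q}l(t)\\
\xrightarrow[t\ne1]{\sigma_r}c(t)
\xrightarrow{\ \sigma_p\ }c(\rho/t)
\xrightarrow{\ \sigma_q\ }c(\mu t),
\end{multline*}
as long as the conditions below the arrows hold. The same lemmas give the order of $\ell_{j+1}(v_j)$ at each arrow. So it suffices to check these conditions.

By Lemma \ref{lPole}(b), $v_i$ has a simple pole with leading point $p$, $q$ or $r$. Accordingly, we enter the pattern after the second, third or fourth arrow, with $t$ equal to $t_0=\kappa/\rho$, $\mu\rho$ or $1$. By (G), the five excluded values are distinct, so the remaining arrows of this first round allow $t_0$. In the later rounds $t=\mu^kt_0$ with $k\ge1$. But by (G), an excluded value of the form $\mu^kt_0$ must have $k=0$ or $k=-1$.
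\end{proof}

\subsection{Determination of the degrees}

\begin{theorem}\label{tConic}
Assume \textup{(G)} and let $g=\sigma_r\sigma_q\sigma_p$. Then
\[
\lambda_1(g)=\lambda_3(g)=\frac{5+\sqrt{33}}{2}.
\]
\end{theorem}

\begin{proof}
Let $a_j$ resp.\ $b_j$ be the sum of $\delta(D)$ over the divisors caught at a time $\le j$ with $\xi_j\in L$ resp.\ $\xi_j\in C$. Let $n_j$ be the sum over those caught at time $j$. By \eqref{ePoles}, Lemma \ref{lPole} and Proposition \ref{pPattern}, we have $\delta(f_j)=1+a_j+b_j$. The last two results also list all zeros and poles of $\ell_j(v_{j-1})$. Since this is a nonzero rational section of $\OO_X(1)$, we find
\[
n_j-b_{j-1}=1\quad\text{if } s_j\in\{p,q\},\qquad
n_j-a_{j-1}-b_{j-1}=1\quad\text{if } s_j=r .
\]
In the first case $(a_j,b_j)=(a_{j-1}+n_j,\,b_{j-1})$, and in the second $(a_j,b_j)=(b_{j-1},\,a_{j-1}+n_j)$. One application of $g$ thus has the effect
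\[
(a,b)\xrightarrow{\sigma_p}(a+b+1,\,b)\xrightarrow{\sigma_q}(a+2b+2,\,b)\xrightarrow{\sigma_r}(b,\,2a+5b+5).
\]
Starting from $(0,0)$, we obtain for $d_m=\delta(g^m)$
\[
d_0=1,\qquad d_1=6,\qquad d_{m+2}=5d_{m+1}+2d_m+4 .
\]
The positive numbers $d_m+\frac23$ satisfy the corresponding homogeneous recursion. Hence $\lambda_1(g)$ is the positive root of $\lambda^2=5\lambda+2$, which is $\frac{5+\sqrt{33}}2$.

Finally, $g^{-1}$ is conjugate to $\sigma_r\sigma_p\sigma_q$. Since (G) is symmetric in $p$ and $q$, the number $\lambda_3(g)=\lambda_1(g^{-1})$ has the same value.
\end{proof}

\section{The vertices of a triangle}

\begin{theorem}\label{tTriangle}
Suppose that a plane $\Pi\not\subset X$ meets $X$ in a triangle of lines with vertices $p,q,r$, and let $g=\sigma_r\sigma_q\sigma_p$. Then
\[
\lambda_1(g)=\lambda_3(g)=\Bigl(\frac{1+\sqrt5}{2}\Bigr)^3 .
\]
\end{theorem}

\begin{proof}
Choose coordinates $(x,y,z,w)$ with $\Pi=\{w=0\}$, such that $p,q,r$ are the first three coordinate points and $F|_\Pi=xyz$. Adding suitable linear forms in $w$ to $x,y,z$ removes the other terms containing $yz$, $xz$ or $xy$, and we get
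\[
F=xyz+\alpha_1x^2+\alpha_2y^2+\alpha_3z^2+\beta_1x+\beta_2y+\beta_3z+\gamma,
\]
with forms $\alpha_n,\beta_n,\gamma$ in $w$ of degrees $1,2,3$. Here $\alpha_1,\alpha_2,\alpha_3$ are $\ell_p,\ell_q,\ell_r$, hence nonzero. We read the indices of $\alpha_n,\beta_n$ modulo $3$.

Apply Definition \ref{dOrbit} to $p,q,r,p,q,r,\dots$. Each lift \eqref{eLift} changes only one coordinate. The entries of $v_j$ are, up to order, $u_{j+1},u_{j+2},u_{j+3}$ and $w$, where
\begin{equation}\label{eVieta}
(u_1,u_2,u_3)=(x,y,z),\qquad
\alpha_nu_{n+3}=-u_{n+1}u_{n+2}-\alpha_nu_n-\beta_n .
\end{equation}
So $\ord_Dv_j\le0$ for all prime divisors $D$, because of the entries $w$, and poles occur only along $\TT_p,\TT_q,\TT_r$. Put $e_n=-\ord_Du_n$, and let $\phi_0=0$, $\phi_1=\phi_2=1,\dots$ be the Fibonacci numbers.

For any $D$, equation \eqref{eVieta} gives $e_{n+3}\le\max\{e_{n+1}+e_{n+2}+1,\,e_n,\,1\}$. Hence $e_n\le\phi_n-1$ by induction.

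For $D=\TT_p$ we have $(e_2,e_3,e_4)=(0,0,1)$, since $\alpha_1$ divides none of $y$, $z$, $yz+\beta_1$. Whenever $0\le e_n\le e_{n+1}\le e_{n+2}$ and $e_{n+2}>0$, the term $u_{n+1}u_{n+2}$ has a pole of strictly higher order than the other two terms on the right of \eqref{eVieta}, and so $e_{n+3}\ge e_{n+1}+e_{n+2}$. By induction this applies to all $n\ge2$, and $e_{j+3}\ge\phi_j$.

Now \eqref{ePoles} yields
\[
\phi_j\le\delta(f_j)\le3\phi_{j+3}.
\]
As $g^m=f_{3m}$, this determines $\lambda_1(g)$. The same argument for the sequence $r,q,p,\dots$ determines $\lambda_1(g^{-1})=\lambda_3(g)$.
\end{proof}

This completes the proof of Theorem \ref{tMain}.

\begin{remark}\label{rSecond}
With one more citation we also get $\lambda_2(g)$ in Theorems \ref{tConic} and \ref{tTriangle}. In both cases the projection $\pi\colon X\dashrightarrow\PP^2$ from $\Pi$ satisfies $\pi\circ g=\pi$. In this situation the product formula \cite[Thm.\ 1.1]{DN11} states that
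\[
\lambda_k(g)=\max\{\lambda_i(g|\pi)\mid 0\le i\le2,\ 0\le k-i\le2\},
\]
where the $\lambda_i(g|\pi)$ are the dynamical degrees relative to $\pi$. It follows that $\lambda_2(g)=\max\{\lambda_1(g),\lambda_3(g)\}$, so all three degrees coincide. For the line and the conic, this confirms the value expected in \cite[Rem.\ 5.8]{BBS15a}.
\end{remark}

\begin{thebibliography}{BBS15b}

\bibitem[BV99]{BV99} M.~P.~Bellon, C.-M.~Viallet, \emph{Algebraic entropy}, Comm. Math. Phys. \textbf{204} (1999), 425--437.

\bibitem[BBS15a]{BBS15a} C.~B\"ohning, H.-C.~Graf von Bothmer, P.~Sosna, \emph{On the dynamical degrees of reflections on cubic fourfolds}, arXiv:1502.01144.

\bibitem[BBS15b]{BBS15b} C.~B\"ohning, H.-C.~Graf von Bothmer, P.~Sosna, \emph{Some properties of dynamical degrees with a view towards cubic fourfolds}, arXiv:1509.08688.

\bibitem[CL09]{CL09} S.~Cantat, F.~Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier \textbf{59} (2009), 2927--2978.

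\bibitem[DN11]{DN11} T.-C.~Dinh, V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem[DS05]{DS05} T.-C.~Dinh, N.~Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. \textbf{161} (2005), 1637--1644.

\bibitem[Hal17]{Hal17} R.~G.~Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A \textbf{473} (2017), 20160831.

\bibitem[Har70]{Har70} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. \textbf{156}, Springer, 1970.

\bibitem[IU05]{IU05} K.~Iwasaki, T.~Uehara, \emph{Periodic solutions to Painlev\'e VI and dynamical system on cubic surface}, arXiv:math/0512583.

\bibitem[Man74]{Man74} Yu.~I.~Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, North-Holland, 1974.

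\bibitem[Sib99]{Sib99} N.~Sibony, \emph{Dynamique des applications rationnelles de $\PP^k$}, in: Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses \textbf{8}, Soc. Math. France, 1999, 97--185.

\bibitem[Tak26]{Tak26} T.~Takenawa, \emph{Degree growth, orbit graphs, and functoriality for birational dynamical systems}, arXiv:2606.29274.

\end{thebibliography}

\end{document}
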